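\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corr}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\centerline{\bf\large GRADIENT H\"OLDER ESTIMATES FOR FULLY NONLINEAR}
\smallskip
\centerline{\bf\large EQUATIONS WITH OBLIQUE REFLECTION IN POLYHEDRA}

\bigskip\bigskip

{\noindent\small A{\scriptsize BSTRACT}.\quad Dupuis and Ishii constructed viscosity solutions of fully nonlinear elliptic equations in domains with corners, where each face carries its own oblique boundary condition. We prove that, for uniformly elliptic and parabolic equations in convex polyhedra of any dimension, such solutions are $C^{1,\alpha}$ up to the whole boundary, and that all the conditions meeting at an edge or a vertex hold there classically. No convexity of the operator is needed. For constant directions of reflection we assume only the geometric conditions of Dupuis and Ishii and the necessary compatibility of the data. The result covers the Neumann problem in every convex polyhedron and the Bellman and Isaacs equations of reflected diffusions of Harrison--Reiman type.}

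\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{HR}, Harrison and Reiman construct the Brownian motion in an orthant which is pushed back from each face in a different direction. This process is the heavy traffic limit of open queueing networks. Its control leads to fully nonlinear equations with discontinuous oblique boundary conditions. More generally, let
$$G=\{x\in\R^n~|~n_i\cdot x\ge c_i,\ i=1,\dots,m\}$$
be a convex polyhedron with nonempty interior, written without redundant inequalities. Let $\Sigma_i=G\cap\{n_i\cdot x=c_i\}$ be its faces and let $I(x)=\{i~|~x\in\Sigma_i\}$. Given vector fields $d_i$ with $n_i\cdot d_i>0$, one considers
\begin{equation}\label{ell}
\cF(D^2u,Du,x)=0\ \text{ in } G,\qquad d_i\cdot Du=g_i\ \text{ on }\Sigma_i .
\end{equation}
A continuous function $u$ is a viscosity subsolution of \eqref{ell} if, whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum relative to $G$ at $x$, we have at $x$
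\begin{equation}\label{visc}
\cF(D^2\varphi,D\varphi,x)\ge0\qquad\text{or}\qquad d_i\cdot D\varphi\ge g_i\ \text{ for some } i\in I(x).
\end{equation}
Supersolutions are defined by local minima and the opposite inequalities, and a solution is both. Dupuis and Ishii found a geometric condition on the pairs $(n_i,d_i)$ which makes the Skorokhod map Lipschitz continuous \cite{DI1}. Under conditions of this type they proved existence and uniqueness of viscosity solutions \cite{DI2}.

At a corner, \eqref{visc} asks for just one out of several inequalities. This leaves the basic regularity question for \eqref{ell}: if $\cF$ is uniformly elliptic, is $u$ continuously differentiable up to the corners, so that all the boundary conditions hold there at once? The question matters in control theory, because the optimal feedback is a function of $Du$. The literature on reflected diffusions in several dimensions works with viscosity solutions, as in \cite{BB}, or takes a smooth solution as a hypothesis, as in \cite{AHS}.

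For a single boundary condition on a regular boundary the answer is known (cf. \cite{LT, MS, LZ, CM}). Planar corners and wedges bounded by two faces are studied in \cite{L1,L2}. For linear equations in polyhedra, regularity is governed by the homogeneous solutions on the tangent cones \cite{MR}. For the Neumann Laplacian these are controlled by eigenvalue estimates on spherical domains; see Edelen and Li \cite{EL1,EL2}, and \cite{APPP} for related results on cones. Lipshutz and Ramanan \cite{LR} prove pathwise differentiability of reflected diffusions in simple polyhedra, which again corresponds to linear equations. These methods do not apply to a fully nonlinear operator. To our knowledge the question has remained open at vertices in dimension $n\ge3$, even for Pucci's equation with the Neumann condition. We answer it in all dimensions.

\begin{definition}\label{adm}
A finite family $(n_i,d_i)_{i\in I}$ of pairs of vectors with $n_i\cdot d_i>0$ is admissible if
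\begin{enumerate}
\item there is $\zeta\in\R^n$ with $d_i\cdot\zeta>0$ for all $i\in I$;
\item there is a norm $N$ on $\R^n$, of class $C^2$ away from $0$, such that $d_i\cdot DN(z)=0$ whenever $i\in I$, $z\ne0$ and $n_i\cdot z=0$.
\end{enumerate}
\end{definition}

Condition (1) says that $0$ is not in the convex hull of the $d_i$. Condition (2) follows from the condition of \cite{DI1}, as we recall in section \ref{orthant}.

Let $\Omega_r=G\cap\{|x|<r\}$. We assume that $d_i,g_i\in C^\beta(\overline{\Omega_1})$ for some $\beta\in(0,1)$, and that the following hold at every $x\in\partial G\cap\overline{\Omega_1}$.
\begin{enumerate}
\item[(B1)] The family $(n_i,d_i(x))_{i\in I(x)}$ is admissible.
\item[(B2)] The rank of $\{d_i(y)\}_{i\in I(x)}$ is the same for all $y\in\overline{\Omega_1}\cap\bigcap_{i\in I(x)}\Sigma_i$.
\item[(B3)] The linear system $d_i(x)\cdot\xi=g_i(x)$, $i\in I(x)$, has a solution $\xi$.
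\end{enumerate}
Condition (B2) is void for constant directions, and (B3) is necessary for a classical solution to exist. Both are automatic if the directions meeting at each point are linearly independent.

Fix $0<\lambda\le\Lambda$. For a symmetric matrix $M$, let $|M|$ be the sum of the absolute values of its eigenvalues. Let $\cE$ be the set of functions $F$ of a symmetric matrix such that $F(0)=0$ and $\lambda|P|\le F(M+P)-F(M)\le\Lambda|P|$ for $P\ge0$. We assume that $\cF$ is continuous and that for every $y$ there is $F_y\in\cE$ with
\begin{equation}\label{struct}
|\cF(M,p,x)-F_y(M)|\le\omega(|x-y|)|M|+b|p|+\mu|p|^2+K_0 .
\end{equation}
Here $\omega$ is a modulus of continuity and $b,\mu,K_0\ge0$ are constants. This includes uniformly elliptic Bellman and Isaacs operators with bounded, equicontinuous coefficients. Terms of order zero in $u$ can be absorbed into $K_0$.

Our main result is the following.

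\begin{theorem}\label{thm1}
Assume {\rm(B1)--(B3)} and \eqref{struct}. There is $\alpha\in(0,\beta]$, depending only on $n,\lambda,\Lambda,\beta,G$ and the $d_i$, such that every viscosity solution $u\in C^0(\overline{\Omega_1})$ of \eqref{ell} in $\Omega_1$ belongs to $C^{1,\alpha}(\overline{\Omega_{1/2}})$ and satisfies
$$d_i(x)\cdot Du(x)=g_i(x)\quad\text{for all } x\in\overline{\Omega_{1/2}}\text{ and all } i\in I(x).$$
If $\mu=0$, then
\begin{equation}\label{mainest}
\|u\|_{C^{1,\alpha}(\Omega_{1/2})}\le C\Big(\|u\|_{L^\infty(\Omega_1)}+K_0+\max_i\|g_i\|_{C^\beta(\Omega_1)}\Big),
\end{equation}
where $C$ depends on the same quantities as $\alpha$ and on $\omega$ and $b$.
\end{theorem}

Any number of faces may meet at a vertex, and $\cF$ need not be convex or rotationally invariant. The hypotheses are preserved by $C^2$ changes of variables, so the theorem also holds in domains which are locally $C^2$-diffeomorphic to convex polyhedra. The two principal cases are as follows.

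\begin{corr}\label{cor1}
Assume \eqref{struct} and $g_i\in C^\beta$. The conclusions of Theorem \ref{thm1} hold
\begin{enumerate}
\item for the Neumann problem $d_i=n_i$ in any convex polyhedron, with data satisfying {\rm(B3)};
\item in the orthant $G=[0,\infty)^n$ with $d_i=Re_i$, where $R=\mathrm{Id}-(p_{ij})$, $p_{ii}=0$, and the matrix $(|p_{ij}|)$ has spectral radius less than $1$.
\end{enumerate}
\end{corr}

In section \ref{quadrant} we examine the quadrant with $d_1=(1,r)$ and $d_2=(r,1)$, $r>-1$. These directions are admissible for $r\le1$, and for every $r>1$ there is a solution which is not Lipschitz. The same family shows that $\alpha$ can be arbitrarily small, so $C^2$ regularity at the corners is false. We do not claim that admissibility is necessary for all data, and our exponent $\alpha$ is not explicit.

Although $u$ is not $C^2$, its regularity is enough for the verification theorem in the drift control problem. Let $R$ be as in Corollary \ref{cor1}, let $\sigma$ be an invertible matrix and let $A\subset\R^n$ be compact. Consider weak solutions of
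\begin{equation}\label{sde}
dZ_t=a_t\,dt+\sigma\,dW_t+R\,dY_t,\qquad Z_0=x,\quad Z_t\in[0,\infty)^n .
\end{equation}
Here $W$ is a Brownian motion, $a_t\in A$ is progressively measurable, and $Y^i$ is continuous and nondecreasing and grows only when $Z^i=0$. Let $c(x,a)$ be bounded, continuous, and H\"older continuous in $x$ uniformly in $a$.

\begin{corr}\label{cor2}
Let $u$ be a bounded viscosity solution in the orthant of
$$\tfrac12\tr(\sigma\sigma^TD^2u)+\min_{a\in A}\big(a\cdot Du+c(x,a)\big)=u,\qquad Re_i\cdot Du=0\ \text{ on }\{x_i=0\}.$$
Then $u$ is $C^1$ on the closed orthant and $C^2$ in its interior, and $u(x)$ is the minimum of $\mathbb E\int_0^\infty e^{-t}c(Z_t,a_t)\,dt$. Every Borel feedback $a^*(x)$ which minimizes $a\cdot Du(x)+c(x,a)$ is optimal.
\end{corr}

Theorem \ref{thm1} is the stationary case of a result for the parabolic problem
\begin{equation}\label{par}
u_t=\cF(D^2u,Du,x,t),\qquad d_i\cdot Du=g_i\ \text{ on }\Sigma_i .
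\end{equation}
The data may now depend on $t$. Conditions (B1)--(B3) and \eqref{struct} are read with points $(x,t)$ in place of $x$, and H\"older norms refer to the distance $\max\{|x-y|,|t-s|^{1/2}\}$. The $C^{1,\alpha}$ norm is the sum of $\sup|u|$, $\|Du\|_{C^\alpha}$ and the $C^{(1+\alpha)/2}$ seminorm of $u$ in time.

\begin{theorem}\label{thm2}
Assume {\rm(B1)--(B3)} and \eqref{struct} on $\overline{\Omega_1}\times[-1,0]$. Let $u$ be continuous on this set and a viscosity solution of \eqref{par} in $\Omega_1\times(-1,0)$. Then the conclusions of Theorem \ref{thm1} hold on $\overline{\Omega_{1/2}}\times[-1/4,0]$.
\end{theorem}

The usual proof of a $C^{1,\alpha}$ estimate applies the Krylov--Safonov theorem to difference quotients. At a vertex there is no translation which preserves the problem. Our substitute is a Liouville theorem, Proposition \ref{liouville}: every globally Lipschitz solution on a cone is affine. Its proof rests on a weak and a strong maximum principle for the dual norm $N^*(Du)$, both valid at corners. We obtain them by doubling the variables.

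Several ingredients come from earlier work. Test functions adapted to the directions of reflection are due to Dupuis and Ishii \cite{DI2}, and the Lipschitz estimate follows the method of Ishii and Lions \cite{IL}. The idea of blowing down a solution so that its gradient attains its supremum is familiar from harmonic functions of linear growth \cite{CCM}. The perturbation argument is that of Caffarelli \cite{Ca}. We treat the directions along the singular set first, and move the center to that set at large scales, as is done for linear equations with cone metrics in \cite{GS}.

\section{Estimates on polyhedral cones}\label{cones}

This section contains the H\"older and Lipschitz estimates for constant directions on a cone.

\subsection{Notations}

Until section \ref{proofthm}, $G=\{n_i\cdot x\ge0,\ i=1,\dots,m\}$ is a cone and $(n_i,d_i)$ is an admissible family of constant vectors. We allow $m=0$. We fix $N$ and $\zeta$ as in Definition \ref{adm}, with $d_i\cdot\zeta\ge1$. Constants $c,C>0$ may depend on these data and on $n,\lambda,\Lambda$. We put
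$$E=\{x~|~n_i\cdot x=0\text{ for all }i\},\qquad V=\{\xi~|~d_i\cdot\xi=0\text{ for all }i\},$$
and call $E$ the edge of $G$.

If $e\in E\setminus\{0\}$, then $DN(e)\in V$ and $DN(e)\cdot e>0$. So $E$ meets the span of the $d_i$ only at $0$. We may therefore choose $\zeta$ orthogonal to $E$.

For $X_0=(x_0,t_0)$ with $x_0\in G$, we write
$$B_r(x_0)=\{x\in G~|~N(x-x_0)<r\},\qquad Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0),$$
and we omit the center if it is the origin. Functions on a cylinder are assumed continuous on its closure. The parabolic distance is $\delta((x,t),(y,s))=\max\{N(x-y),|t-s|^{1/2}\}$. The dual norm is $N^*(\xi)=\max_{N(z)\le1}\xi\cdot z$.

We fix $y_*$ and $\rho_*\le1/16$ such that $N(y_*)\le1/8$ and $\{N(x-y_*)\le2\rho_*\}$ lies in the interior of $G$. Since $G$ is a convex cone,
\begin{equation}\label{ball}
\{x~|~N(x-x_0-ry_*)\le2\rho_*r\}\subset B_r(x_0)\cap\operatorname{int}G\qquad\text{for all } x_0\in G,\ r>0 .
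\end{equation}

\begin{definition}
A $C^1$ function $\Theta$ on an open subset of $\R^n$ is monotone for the index $i$ if $d_i\cdot D\Theta(z)\le0$ when $n_i\cdot z\le0$, and $d_i\cdot D\Theta(z)\ge0$ when $n_i\cdot z\ge0$.
\end{definition}

The norm $N$ is monotone for every $i$ away from $0$. Indeed, write $z=z'+sd_i$ with $n_i\cdot z'=0$, so that $s$ has the sign of $n_i\cdot z$. The convex function $s\mapsto N(z'+sd_i)$ has a minimum at $s=0$ by admissibility. It follows that $h(N)$ is monotone, where it is $C^1$, for every nondecreasing $C^1$ function $h$. In particular
\begin{equation}\label{sign}
d_i\cdot D_x\,h(N(x-y))\le0\qquad\text{for } x\in\Sigma_i,\ y\in G .
\end{equation}
We will often use $N^4$, which is $C^2$ on all of $\R^n$.

Our model problem is
\begin{equation}\label{model}
u_t=F(D^2u),\qquad d_i\cdot Du=0\ \text{ on }\Sigma_i,\qquad F\in\cE .
\end{equation}
It is invariant under translations along $E$ and under adding $\xi\cdot x$ with $\xi\in V$. Let $\cM^\pm$ be the Pucci extremal operators with constants $\lambda/2$ and $2\Lambda$.

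\begin{definition}
Let $0\le\epsilon\le\lambda/2$. A continuous function $u$ belongs to $\cS(\epsilon)$ if the following holds for all $\varphi\in C^2$. At a local maximum of $u-\varphi$,
$$\varphi_t\le\cM^+(D^2\varphi)+\epsilon(1+|D\varphi|^2)\quad\text{or}\quad d_i\cdot D\varphi\ge-\epsilon(1+|D\varphi|)\text{ for some } i\in I(x).$$
At a local minimum of $u-\varphi$,
$$\varphi_t\ge\cM^-(D^2\varphi)-\epsilon(1+|D\varphi|^2)\quad\text{or}\quad d_i\cdot D\varphi\le\epsilon(1+|D\varphi|)\text{ for some } i\in I(x).$$
It belongs to $\cA(\epsilon)$ if for some $F\in\cE$ it satisfies, in the same sense,
\begin{equation}\label{approx}
|u_t-F(D^2u)|\le\epsilon(1+|Du|^2+|D^2u|)
\end{equation}
together with $|d_i\cdot Du|\le\epsilon(1+|Du|)$ on $\Sigma_i$.
\end{definition}

We have $\cA(\epsilon)\subset\cS(\epsilon)$, and both classes are preserved by $u\mapsto-u$. The set $\cE$ is compact under locally uniform convergence and is invariant under $F\mapsto sF(\cdot/s)$. So, by the stability of viscosity solutions \cite[\S\S6--7]{CIL}, a locally uniform limit of functions $u_j\in\cA(\epsilon_j)$ with $\epsilon_j\to0$ solves \eqref{model} for some $F\in\cE$.

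\subsection{The maximum principle}

We first compare a supersolution with a smooth barrier.

\begin{lemma}\label{barrier}
Let $Q=B_r(x_0)\times(t_1,t_2)$ with $r\le1$ and $t_2-t_1\le1$, and let $\epsilon|\zeta|\le1/2$. Let $v$ be a viscosity supersolution in $Q$ of
\begin{equation}\label{super}
v_t\ge\cM^-(D^2v)-\epsilon,\qquad d_i\cdot Dv\le\epsilon(1+|Dv|)\ \text{ on }\Sigma_i .
\end{equation}
Let $\varphi\in C^2(\overline Q)$ satisfy $\varphi_t\le\cM^-(D^2\varphi)$, and $d_i\cdot D\varphi\ge0$ on $\Sigma_i$. If $v\ge\varphi$ where $t=t_1$ or $N(x-x_0)=r$, then $v\ge\varphi-C\epsilon(1+\sup|D\varphi|)$ in $Q$.
\end{lemma}

\begin{proof}
Take $\eta>2\epsilon(1+\sup|D\varphi|)$ and $\eta'>0$, and set
$$\tilde\varphi=\varphi+\eta\,\zeta\cdot(x-x_0)-\eta(t-t_1)-\frac{\eta'}{t_2-t}.$$
Then $\tilde\varphi_t<\cM^-(D^2\tilde\varphi)-\epsilon$ in $Q$, and $d_i\cdot D\tilde\varphi\ge\eta>\epsilon(1+|D\tilde\varphi|)$ on $\Sigma_i$. So $v-\tilde\varphi$ has no local minimum in $Q$. Its minimum is attained where $t=t_1$ or $N(x-x_0)=r$, and is at least $-C\eta$. Now let $\eta'\to0$ and let $\eta$ decrease to its lower bound.
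\end{proof}

The next lemma contains all our uses of the doubling of variables.

\begin{lemma}\label{two}
Let $u_1,u_2$ solve \eqref{model}, with the same $F$, near $(\hat x,\hat t)$ and $(\hat y,\hat t)$ respectively. Let $\Theta$ be $C^2$ near $\hat x-\hat y$ and monotone there for all $i\in I(\hat x)\cup I(\hat y)$. Let $\psi$ be $C^2$ near $(\hat x,\hat t)$, with $d_i\cdot D\psi\le0$ on $\Sigma_i$ for $i\in I(\hat x)$. Suppose that
$$u_1(x,t)-u_2(y,t)-\Theta(x-y)-\psi(x,t)$$
has a local maximum relative to $G\times G\times\R$ at $(\hat x,\hat y,\hat t)$. Then there is a symmetric matrix $Z$ such that, at this point,
\begin{equation}\label{twoconc}
\psi_t\le\cM^+(Z),\qquad Z\le D^2\psi,\qquad Z\le D^2\psi+4D^2\Theta .
\end{equation}
In particular $\psi_t\le\cM^+(D^2\psi)$.
\end{lemma}

\begin{proof}
For $\eta>0$ let
\begin{align*}
\Psi(x,t,y,s)={}&\Theta(x-y)+\psi(x,t)+N^4(x-\hat x)+N^4(y-\hat y)\\
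&+(t-\hat t)^2+\eta^{-1}(t-s)^2-\eta\,\zeta\cdot(x+y).
\end{align*}
We maximize $u_1(x,t)-u_2(y,s)-\Psi$ over a small compact neighborhood of $(\hat x,\hat t,\hat y,\hat t)$. The maximum points $(x,t,y,s)$ converge to this point as $\eta\to0$. Thus $I(x)\subset I(\hat x)$ and $I(y)\subset I(\hat y)$ for small $\eta$.

If $x\in\Sigma_i$, then $n_i\cdot(x-y)\le0$, and if $y\in\Sigma_i$, then $n_i\cdot(x-y)\ge0$. The monotonicity of $\Theta$ and \eqref{sign} give
\begin{equation}\label{strict}
d_i\cdot D_x\Psi\le-\eta\ \text{ for } i\in I(x),\qquad d_i\cdot(-D_y\Psi)\ge\eta\ \text{ for } i\in I(y).
\end{equation}

We apply the theorem on sums \cite[Theorem 3.2]{CIL}, which holds on locally compact sets, in the variables $(x,t)$ and $(y,s)$. It gives a limiting superjet $(D_{x,t}\Psi,\mathbf P_1)$ of $u_1$ and a limiting subjet $(-D_{y,s}\Psi,\mathbf P_2)$ of $u_2$ with
$$\operatorname{diag}(\mathbf P_1,-\mathbf P_2)\le D^2_{x,t,y,s}\Psi+\eta\,\mathrm{Id}.$$
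By \eqref{strict}, the boundary alternative fails for all nearby jets, so the equation applies to them. If $P_1,P_2$ are the spatial blocks of $\mathbf P_1,\mathbf P_2$, we obtain $\Psi_t\le F(P_1)$ and $-\Psi_s\ge F(P_2)$. With $Z_\eta=P_1-P_2$, this gives
$$\psi_t+2(t-\hat t)\le\cM^+(Z_\eta).$$
Testing the matrix inequality on the vectors $(v,0,v,0)$ and $(v,0,-v,0)$ gives
$$Z_\eta\le D^2\psi+o(1),\qquad Z_\eta\le D^2\psi+4D^2\Theta+o(1).$$
The matrices $Z_\eta$ are bounded above and $\cM^+(Z_\eta)$ is bounded below, so they are bounded. Any limit point satisfies \eqref{twoconc}.
\end{proof}

\begin{corr}\label{diff}
If $u_1,u_2$ solve \eqref{model} with the same $F$, then $u_1-u_2\in\cS(0)$.
\end{corr}

\begin{proof}
Suppose that $u_1-u_2-\varphi$ has a strict local maximum at $(\hat x,\hat t)$, and that $d_i\cdot D\varphi<0$ there for all $i\in I(\hat x)$. The functions $u_1(x,t)-u_2(y,t)-jN^4(x-y)-\varphi(x,t)$ have local maxima converging to $(\hat x,\hat x,\hat t)$ as $j\to\infty$. Lemma \ref{two} applies at these points, and in the limit $\varphi_t\le\cM^+(D^2\varphi)$. For minima, exchange $u_1$ and $u_2$.
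\end{proof}

\subsection{H\"older estimates}

\begin{prop}\label{holder}
There are $\gamma,\epsilon_0>0$ such that, if $0<R\le1$, $x_0\in G$, and $u\in\cS(\epsilon_0)$ in $Q_R(X_0)$ has oscillation at most $1$, then
$$\osc_{Q_r(X_0)}u\le C(r/R)^\gamma\qquad\text{for } r\le R .$$
Consequently, a bounded function of class $\cS(0)$ on $G\times(-\infty,0)$ is constant.
\end{prop}

\begin{proof}
By a dilation about the origin we may take $R=1$, and we may assume $t_0=0$ and $0\le u\le1$. It suffices to show that $\osc_{Q_{1/4}(X_0)}u\le1-c$ for some $c\in(0,3/4)$. Indeed, $u(x/4,t/16)/(1-c)$ is again in $\cS(\epsilon_0)$, so this estimate can be iterated.

Let $y_0=x_0+y_*$. Replacing $u$ by $1-u$ if necessary, we may assume that $u\ge1/2$ on at least half of $B_{\rho_*}(y_0)\times(-3/4,-1/2)$. The function $v=1-e^{-u}$ satisfies \eqref{super} with $\epsilon=\epsilon_0$, because
$$\cM^-(M-p\otimes p)\le\cM^-(M)-\tfrac\lambda2|p|^2 .$$
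By \eqref{ball}, the interior weak Harnack inequality of Krylov and Safonov (cf. \cite{W,IS}) applies in $B_{2\rho_*}(y_0)\times(-1,0)$. For small $\epsilon_0$ it gives
$$v\ge c_0>0\qquad\text{on } B_{\rho_*}(y_0)\times\{-1/3\}.$$

Let $\ell(t)$ be affine with $\ell(-1/3)=\rho_*^4$ and $\ell(0)=(3/4)^4$. For $-1/3\le t\le0$ set
$$P=\ell(t)-N^4(x-y_0),\qquad\Gamma=e^{-qt}P_+^3 .$$
Then $\Gamma$ is $C^2$, it vanishes where $N(x-x_0)=1$, and $d_i\cdot D\Gamma\ge0$ on $\Sigma_i$ by \eqref{sign}. Where $P>0$,
$$\Gamma_t-\cM^-(D^2\Gamma)\le e^{-qt}P\big(-qP^2+CP-3\lambda|DP|^2\big).$$
If $P\le\rho_*^4/2$, then $|DP|\ge c$. So the right side is negative when $P$ is below a fixed positive number, and it is negative for the remaining values of $P$ when $q$ is large.

Choose $c_1>0$ with $c_1\Gamma\le c_0$. Lemma \ref{barrier} gives $u\ge v\ge c_1\Gamma-C\epsilon_0$. On $Q_{1/4}(X_0)$ we have $P\ge\frac{13}{16}(3/4)^4-(3/8)^4>0$. Hence $u\ge c$ there if $\epsilon_0$ is small.

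The last assertion follows by letting $R\to\infty$, since $\cS(0)$ is invariant under all parabolic dilations and under multiplication by constants.
\end{proof}

\subsection{Lipschitz estimates}

\begin{prop}\label{lip}
If $u$ solves \eqref{model} in $Q_1$, then
$$|u(X)-u(Y)|\le C\,\delta(X,Y)\osc_{Q_1}u\qquad\text{for } X,Y\in Q_{1/4}.$$
\end{prop}

\begin{proof}
We may assume $\osc u\le1$. Fix $(x_0,t_0)\in Q_{1/2}$, $\eta>0$ and $L\ge16$. Set
$$\Theta=L\big(N-\tfrac14N^2\big),\qquad\psi=8^4\big(N^4(x-x_0)+(t-t_0)^2\big)-\frac\eta t .$$
Suppose that $u(x,t)-u(y,t)-\Theta(x-y)-\psi(x,t)$ has a positive maximum over $x,y\in\overline{B_{1/2}(x_0)}$ and $-1\le t<0$. At the maximum point, $z=x-y\neq0$, and $N(z)$, $N(x-x_0)$ and $|t-t_0|$ are less than $1/8$. So Lemma \ref{two} applies.

We have $\psi_t\ge-C$ and $D^2\psi\le C\,\mathrm{Id}$. By homogeneity, $z\cdot D^2\Theta(z)z=-\frac L2N(z)^2$. Thus all eigenvalues of $Z$ are at most $C$, and one of them is at most $C-cL$. Then \eqref{twoconc} gives $-C\le C-cL$, which is false for a large fixed $L$.

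Hence the maximum is not positive. Taking $(x,t)=(x_0,t_0)$ and $\eta\to0$, we get $u(x_0,t_0)-u(y,t_0)\le LN(x_0-y)$ for $y\in B_{1/2}(x_0)$. Since $B_{1/2}$ is convex, $u$ is $L$-Lipschitz in $x$ on $Q_{1/2}$.

Now let $x_0\in B_{1/4}$, $-1/16\le t_1<t_2\le0$ and $r=(t_2-t_1)^{1/2}$. The Hessian of $(r^4+N^4)^{1/4}$ is bounded by $C/r$. So for a suitable $C_1$, the function
$$\varphi=u(x_0,t_1)-L\big(r^4+N^4(x-x_0)\big)^{1/4}-C_1L\,\frac{t-t_1}r$$
satisfies the hypotheses of Lemma \ref{barrier} in $B_{1/4}(x_0)\times(t_1,t_2)$, with $v=u$ and $\epsilon=0$. Therefore $u(x_0,t_2)\ge u(x_0,t_1)-Cr$. The same holds for $-u$.
\end{proof}

\section{Gradient H\"older estimates}

In this section we prove Theorems \ref{thm1} and \ref{thm2} and their corollaries. We keep the notations of section \ref{cones}, and first state the estimate on a cone.

\begin{definition}
A function $u$ belongs to $\cB(\epsilon,\alpha)$ if it satisfies, in the viscosity sense, \eqref{approx} and boundary conditions $\tilde d_i\cdot Du=g_i$ on $\Sigma_i$ with the following properties. First, $\|\tilde d_i-d_i\|_{C^\alpha}\le\epsilon$ and $\|g_i\|_{C^\alpha}\le\epsilon$. Second, at every $X=(x,t)$ the family $\{\tilde d_i(X)\}_{i\in I(x)}$ has the same rank as $\{d_i\}_{i\in I(x)}$, and there is a solution $\xi$ of
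\begin{equation}\label{system}
\tilde d_i(X)\cdot\xi=g_i(X),\qquad i\in I(x).
\end{equation}
\end{definition}

Clearly $\cB(\epsilon,\alpha)\subset\cA(\epsilon)$.

\begin{prop}\label{main}
There is $\alpha_0\in(0,1)$ such that for each $\alpha\in(0,\alpha_0]$ there are $\epsilon,C>0$ with the following property. Let $u\in\cB(\epsilon,\alpha)$ in $Q_1$ with $\osc u\le1$. Then for each $X\in\overline{Q_{1/16}}$ there is a solution $\xi(X)$ of \eqref{system} such that
\begin{equation}\label{expansion}
|\xi(X)|\le C,\qquad\osc_{Q_r(X)}\big(u-\xi(X)\cdot x\big)\le Cr^{1+\alpha}\quad\text{for } r\le1/4 .
\end{equation}
\end{prop}

The estimate \eqref{expansion} implies that $\xi=Du$ and $\|u-u(0,0)\|_{C^{1,\alpha}(Q_{1/16})}\le C$. Indeed, if $Y$ is not later than $X$ and $r=\delta(X,Y)$, then $Q_r(Y)\subset Q_{2r}(X)$. So the linear function $(\xi(X)-\xi(Y))\cdot x$ has oscillation at most $Cr^{1+\alpha}$ on $Q_r(Y)$, and \eqref{ball} gives $|\xi(X)-\xi(Y)|\le Cr^\alpha$. The estimate in time is immediate.

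We prove Proposition \ref{main} for all cones by induction on the codimension of $E$. For $y\in G\setminus E$, the tangent cone
$$G_y=\{x~|~n_i\cdot x\ge0,\ i\in I(y)\}$$
is admissible with the same $N$. Its edge contains both $E$ and $y$, so it has smaller codimension. \emph{In sections \ref{tangential}--\ref{proofprop} we assume Proposition \ref{main} for the finitely many cones $G_y$, $y\in G\setminus E$.} When $E=\R^n$ this assumption is empty.

In particular, bounded solutions of \eqref{model} satisfy local $C^{1,\alpha}$ estimates on $G\setminus E$, uniformly in $F\in\cE$, and $d_i\cdot Du=0$ holds pointwise on $\Sigma_i\setminus E$.

\subsection{Tangential directions}\label{tangential}

We call $u$ a global solution if it solves \eqref{model} in $G\times(-\infty,0)$ and is Lipschitz there with respect to $\delta$.

\begin{lemma}\label{tang}
A global solution is independent of $t$. For each $e\in E$, the function $u(x+e)-u(x)$ is constant.
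\end{lemma}

\begin{proof}
For $e\in E$ and $\tau\ge0$, the function $u(x+e,t-\tau)-u(x,t)$ is bounded. It lies in $\cS(0)$ by Corollary \ref{diff}, so it is a constant $k(e,\tau)$ by Proposition \ref{holder}. For every positive integer $j$ we have $j|k(0,\tau)|=|k(0,j\tau)|\le C(j\tau)^{1/2}$. Hence $k(0,\tau)=0$.
\end{proof}

\subsection{Transversal directions}

Suppose that $E\ne\R^n$. For a global solution $u$, the gradient $Du$ is continuous on $G\setminus E$ and invariant under translations along $E$. Let $\rho(x)$ be the Euclidean distance from $x$ to $E$, and define
$$L(u)=\sup_{G\setminus E}N^*(Du),\qquad L(u,R)=\max_{G\cap\{\rho=R\}}N^*(Du).$$
Since $G$ is convex, $u(x)-u(y)\le L(u)N(x-y)$ for all $x,y\in G$.

We do not yet know anything about $Du$ near $E$, except that it is bounded. The next lemma shows that its supremum cannot be hidden there.

\begin{lemma}\label{weak}
For a global solution $u$ we have $N^*(Du)\le L(u,R)$ on $G\cap\{0<\rho\le R\}$. Consequently $L(u,R)\to L(u)$ as $R\to\infty$.
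\end{lemma}

\begin{proof}
For $\tau,\eta>0$ consider
$$u(x)-u(y)-\frac{N^4(x-y)}{4\tau^3}+\eta e^{\zeta\cdot x},\qquad x,y\in G,\quad\rho(x)\le R .$$
By Lemma \ref{tang} and the choice $\zeta\perp E$, this function is unchanged when $x$ and $y$ are translated by the same vector of $E$. It tends to $-\infty$ as $N(x-y)\to\infty$. So it attains its maximum.

The function $\psi=-\eta e^{\zeta\cdot x}$ satisfies $d_i\cdot D\psi<0$ and $\cM^+(D^2\psi)<0=\psi_t$. By Lemma \ref{two}, the maximum is attained only where $\rho(x)=R$. Letting $\eta\to0$, we see that
$$m_\tau(x)=\max_{y\in G}\Big(u(x)-u(y)-\frac{N^4(x-y)}{4\tau^3}\Big)$$
satisfies $m_\tau\le\sup_{\rho=R}m_\tau$ on $\{\rho\le R\}$.

A maximizing $y$ satisfies $N(x-y)\le(4L(u))^{1/3}\tau$. Also $\max_{s\ge0}(ws-s^4/4\tau^3)=\frac34\tau w^{4/3}$ for $w\ge0$. Hence, at interior points of $G$,
$$\lim_{\tau\to0}\tau^{-1}m_\tau(x)=\tfrac34N^*(Du(x))^{4/3}.$$
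Since $Du$ is uniformly continuous near $G\cap\{\rho=R\}$, we also have
$$\limsup_{\tau\to0}\ \tau^{-1}\sup_{\rho=R}m_\tau\le\tfrac34L(u,R)^{4/3}.$$
This proves the inequality at interior points, and the rest follows by continuity.
\end{proof}

We now prove the strong maximum principle. If $N^*(Dv)$ is maximal at a boundary point $x_0$, the vector $\xi=Dv(x_0)$ is orthogonal to all the directions of reflection at $x_0$. We can therefore keep the two variables apart by a penalty on $\xi\cdot(x-y)$, without disturbing any boundary condition.

\begin{lemma}\label{strong}
Let $v$ be a global solution. If $N^*(Dv(x_0))=L(v)$ at some $x_0\in G\setminus E$, then $v$ is affine.
\end{lemma}

\begin{proof}
We may assume $L=L(v)>0$. Put $\xi=Dv(x_0)$.

\medskip
\noindent{\it Step 1.} We claim that $N^*(Dv)=L$ at some interior point of $G$. Suppose not. Then $x_0\in\partial G$. Choose $r>0$ so that $B_{4r}(x_0)$ meets only the faces $\Sigma_i$ with $i\in I(x_0)$. Choose an interior point $y_0\in B_r(x_0)$ and $r_0\in(0,r)$ such that $\{N(x-y_0)\le2r_0\}$ lies in the interior of $G$. On this set $N^*(Dv)\le L-\kappa$ for some $\kappa>0$.

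On $U=\{x\in G~|~r_0\le N(x-y_0)\le2r\}$ we use the barrier
$$\phi(x)=N(x-y_0)^{-q}-(2r)^{-q}.$$
Its Hessian is $qN^{-q-2}\big((q+1)DN\otimes DN-ND^2N\big)$, so $\cM^-(D^2\phi)>0$ for large $q$. By \eqref{sign}, $d_i\cdot D\phi\ge0$ on $\Sigma_i$. The set $U$ is a neighborhood of $x_0$ in $G$, and $\phi(x_0)>0$.

For small $\tau>0$ define
$$\Theta(z)=LN(z)+\frac{(\xi\cdot z-\tau)^2}\tau+\frac{N^4(z)}{\tau^2},\qquad H(x,y)=v(x)-v(y)-\Theta(x-y).$$
We have $d_i\cdot\xi=0$ for $i\in I(x_0)$, so $\Theta$ is monotone for these indices away from $z=0$. Since $v(x)-v(y)\le LN(x-y)$, we have $H\le0$. For the same reason, $H(x,y)\ge-\tau/4$ implies $\xi\cdot(x-y)\ge\tau/2$ and $N^4(x-y)\le\tau^3$. Thus
\begin{equation}\label{apart}
H(x,y)\ge-\frac\tau4\quad\Longrightarrow\quad\frac\tau{2L}\le N(x-y)\le\tau^{3/4}.
\end{equation}

Suppose that $N(x-y_0)=r_0$ and $H(x,y)\ge-\tau/4$. For small $\tau$, the segment from $x$ to $y$ lies in $B_{2r_0}(y_0)$, so $H(x,y)\le-\kappa N(x-y)$. By \eqref{apart} we conclude that
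$$H(x,y)\le-c_2\tau\quad\text{whenever } N(x-y_0)=r_0,\qquad c_2=\min\Big\{\frac14,\frac\kappa{2L}\Big\}.$$
Fix $c_3>0$ with $c_3\max_U\phi\le c_2$, and consider
$$\Phi(x,y)=H(x,y)+c_3\tau\phi(x)\qquad\text{on } U\times G .$$
Then $\Phi$ attains its maximum, and $\Phi\le0$ when $N(x-y_0)$ equals $r_0$ or $2r$.

We check that the maximum is positive. Choose $z_0$ with $\xi\cdot z_0=LN(z_0)=1$. Choose $w\in G_{x_0}$ such that $w+z_0\in G_{x_0}$; a large multiple of an interior vector will do. For small $\tau$, the points $y=x_0+\tau w$ and $x=y+\tau z_0$ lie in $U$. Since $v$ is differentiable at $x_0$,
$$v(x)-v(y)=\tau+o(\tau),\qquad\Theta(x-y)=\tau+O(\tau^2).$$
Hence $\Phi(x,y)=c_3\tau\phi(x_0)+o(\tau)>0$.

At a maximum point $(\hat x,\hat y)$ we therefore have $r_0<N(\hat x-y_0)<2r$ and $H>-c_2\tau\ge-\tau/4$. By \eqref{apart}, $\hat x\ne\hat y$, and both points lie in $B_{4r}(x_0)$. Lemma \ref{two}, with $\psi=-c_3\tau\phi$, gives
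$$0\le\cM^+(D^2\psi)=-c_3\tau\,\cM^-(D^2\phi)<0 .$$
This contradiction proves the claim.

\medskip
\noindent{\it Step 2.} By Step 1 there are an interior point $x_1$ and a vector $z_1$ with $N(z_1)=1$ and $Dv(x_1)\cdot z_1=L$. The function $h=L-Dv\cdot z_1$ is nonnegative and vanishes at $x_1$. In the interior of $G$, the difference quotients of $v$ satisfy the Pucci inequalities and converge locally uniformly. So $\cM^-(D^2h)\le0$ there. The interior strong maximum principle \cite[Proposition 4.9]{CC} gives $h\equiv0$.

Thus, for every interior $x$, the nonnegative function $z\mapsto LN(z)-Dv(x)\cdot z$ vanishes at $z_1$. Its gradient at $z_1$ is then zero, that is, $Dv(x)=L\,DN(z_1)$.
\end{proof}

The two lemmas combine to give the Liouville theorem.

\begin{prop}\label{liouville}
Every global solution has the form $\xi\cdot x+\mathrm{const}$ with $\xi\in V$.
\end{prop}

\begin{proof}
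If $E=\R^n$, this is Lemma \ref{tang}. Otherwise choose $R_j\to\infty$ so that $u_j(x)=(u(R_jx)-u(0))/R_j$ converges locally uniformly to a global solution $v$, for some operator in $\cE$. By the induction hypothesis, the convergence is $C^1$ on compact subsets of $G\setminus E$. In particular, $Du_j\to Dv$ uniformly on $S=\{x\in G\cap E^\perp~|~|x|=1\}$. By Lemma \ref{weak},
$$\max_SN^*(Dv)=\lim_{j\to\infty}L(u,R_j)=L(u)\ge L(v).$$
Lemma \ref{strong} shows that $v=\xi\cdot x$ for some $\xi$.

We claim that $\xi\in V$. Suppose that $d_i\cdot\xi<0$. At a point lying on $\Sigma_i$ and on no other face, the function $\varphi=\xi\cdot x+\eta\,n_i\cdot x-(n_i\cdot x)^2$ touches $v$ from above. For small $\eta>0$ it satisfies $d_i\cdot D\varphi<0$ and $\cM^+(D^2\varphi)<0$, which is impossible. The case $d_i\cdot\xi>0$ is symmetric.

It follows that $\tilde u=u-\xi\cdot x$ is also a global solution. Applying Lemma \ref{weak} to $\tilde u$, we get
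$$L(\tilde u)=\lim_{j\to\infty}L(\tilde u,R_j)=\lim_{j\to\infty}\max_SN^*(Du_j-\xi)=0 .$$
So $\tilde u$ is constant.
\end{proof}

\subsection{Estimates along the edge}

\begin{lemma}\label{step}
There are $\theta\in(0,1/8)$ and $\epsilon_1,C_0>0$ such that, if $u\in\cA(\epsilon_1)$ in $Q_1$ and $\osc u\le1$, then
$$\osc_{Q_\theta}(u-\xi\cdot x)\le\theta/4\qquad\text{for some }\xi\in V\text{ with }|\xi|\le C_0 .$$
\end{lemma}

\begin{proof}
We first find $\theta$ such that every solution of \eqref{model} in $Q_{1/2}$ with oscillation at most $1$ satisfies $\osc_{Q_\theta}(u-\xi\cdot x)\le\theta/8$ for some $\xi\in V$. If there is no such $\theta$, take $\theta_j\to0$ and solutions $u_j$ for which this fails. By Proposition \ref{lip}, the functions
$$\theta_j^{-1}\big(u_j(\theta_jx,\theta_j^2t)-u_j(0,0)\big)$$
are uniformly $\delta$-Lipschitz on $Q_{1/(8\theta_j)}$. A subsequence converges, uniformly on bounded sets, to a global solution. By Proposition \ref{liouville} the limit is $\xi\cdot x$ with $\xi\in V$, which is a contradiction.

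Fix this $\theta$, and suppose that the oscillation bound of the lemma fails for $u_j\in\cA(\epsilon_j)$ with $\epsilon_j\to0$. By Proposition \ref{holder}, a subsequence of $u_j-u_j(0,0)$ converges uniformly on $\overline{Q_{1/2}}$ to a solution of \eqref{model}. The vector $\xi$ associated with the limit works for all large $j$, again a contradiction.

Finally, $\osc_{Q_\theta}\xi\cdot x\le2$, so \eqref{ball} gives the bound on $\xi$.
\end{proof}

We record the effect of rescaling. Let $u\in\cB(\epsilon,\alpha)$ in $Q_s(X_0)$, where $x_0\in E$ and $s\le1$. Let $\xi$ solve \eqref{system} at $X_0$, and set
\begin{equation}\label{rescale}
v(x,t)=a^{-1}\big(u(x_0+sx,t_0+s^2t)-s\,\xi\cdot x\big).
\end{equation}
For some $\tilde F\in\cE$,
$$|v_t-\tilde F(D^2v)|\le\epsilon\Big(\frac{s^2}a(1+2|\xi|^2)+2a|Dv|^2+|D^2v|\Big).$$
The new boundary data are $\frac sa(g_i-\tilde d_i\cdot\xi)(x_0+sx,t_0+s^2t)$. They vanish at the origin, and their $C^\alpha$ seminorms are at most $s^{1+\alpha}a^{-1}(1+|\xi|)\epsilon$. The rank condition and the solvability of \eqref{system} are unaffected. Hence, for $K\ge1$,
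\begin{equation}\label{rule}
|\xi|\le K,\quad s^{1+\alpha}\le a\le K\quad\Longrightarrow\quad v\in\cB(CK^2\epsilon,\alpha)\ \text{ in } Q_1 .
\end{equation}

\begin{lemma}\label{edge}
Let $\alpha>0$ satisfy $\theta^\alpha\ge1/2$. There are $\epsilon_2>0$ and $K_1\ge1$ such that, if $u\in\cB(\epsilon_2,\alpha)$ in $Q_1$, $\osc u\le1$, and $X_0\in\overline{Q_{1/4}}$ with $x_0\in E$, then some solution $\xi(X_0)$ of \eqref{system} at $X_0$ satisfies
$$|\xi(X_0)|\le K_1,\qquad\osc_{Q_r(X_0)}\big(u-\xi(X_0)\cdot x\big)\le K_1r^{1+\alpha}\quad\text{for } r\le1/2 .$$
\end{lemma}

\begin{proof}
The matrix with rows $\tilde d_i(X_0)$ is close to the matrix with rows $d_i$ and has the same rank. So its nonzero singular values are bounded below when $\epsilon_2$ is small. This has two consequences. The system \eqref{system} at $X_0$ has a solution $\xi_0$ with $|\xi_0|\le C\epsilon_2$. Also, every $\xi\in V$ lies within $C\epsilon_2|\xi|$ of the space
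$$V'=\{\xi'~|~\tilde d_i(X_0)\cdot\xi'=0\text{ for all } i\}.$$

Let
$$s_j=\theta^j/2,\qquad a_j=2\theta^{j(1+\alpha)},\qquad K=2+\frac{4(C_0+1)}{1-\theta^\alpha}.$$
We construct $\xi_j\in\xi_0+V'$ such that
$$\osc_{Q_{s_j}(X_0)}(u-\xi_j\cdot x)\le a_j,\qquad|\xi_{j+1}-\xi_j|\le4(C_0+1)\theta^{j\alpha}.$$
For small $\epsilon_2$, the first inequality holds when $j=0$, and $|\xi_0|\le1$.

Given $\xi_0,\dots,\xi_j$, we have $|\xi_j|\le K$. Define $v$ by \eqref{rescale} with $s_j$, $a_j$ and $\xi_j$. Then $\osc_{Q_1}v\le1$, and \eqref{rule} gives $v\in\cA(\epsilon_1)$ if $CK^2\epsilon_2\le\epsilon_1$. We apply Lemma \ref{step} and replace the resulting vector by the nearest $\xi'\in V'$. For small $\epsilon_2$, independent of $j$,
$$|\xi'|\le C_0+1,\qquad\osc_{Q_\theta}(v-\xi'\cdot x)\le\theta/2\le\theta^{1+\alpha}.$$
Then $\xi_{j+1}=\xi_j+(a_j/s_j)\xi'$ has the required properties.

The vectors $\xi_j$ converge to some $\xi(X_0)\in\xi_0+V'$, with $|\xi_j-\xi(X_0)|\le K\theta^{j\alpha}$. This gives the estimate for $r=s_j$, and hence for all $r\le1/2$.
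\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{proofprop}

Choose $\alpha_0$ with $\theta^{\alpha_0}\ge1/2$, and not larger than the exponents of the cones $G_y$, $y\in G\setminus E$. Let $X=(x,t)\in\overline{Q_{1/16}}$. If $x\in E$, we use Lemma \ref{edge}.

Otherwise, let $\bar x\in E$ minimize $N(x-\bar x)$, and put $\bar X=(\bar x,t)$ and $s=4N(x-\bar x)\le1/4$. Lemma \ref{edge} applies at $\bar X$. Define $v$ by \eqref{rescale}, with center $\bar X$, $\xi=\xi(\bar X)$ and $a=K_1s^{1+\alpha}$. Then $\osc_{Q_1}v\le1$ and $v\in\cB(CK_1^2\epsilon,\alpha)$.

The point $y_0=(x-\bar x)/s$ lies in the compact set
$$T=\Big\{y\in G~\Big|~N(y)=\min_{e\in E}N(y-e)=1/4\Big\}\subset G\setminus E .$$
For each $y\in T$, choose $s_y\le1/2$ so that $\overline{B_{s_y}(y)}$ meets only faces through $y$. Finitely many of the balls $B_{s_y/16}(y)$ cover $T$. If $\epsilon$ is small, the induction hypothesis applies to $v(y+s_y\,\cdot\,,s_y^2\,\cdot\,)$ on the cone $G_y$. We obtain a vector $\xi'$ which solves the boundary conditions of $v$ at $(y_0,0)$ and satisfies
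$$|\xi'|\le C,\qquad\osc_{Q_r(y_0,0)}(v-\xi'\cdot x)\le Cr^{1+\alpha}$$
for all $r$ below a fixed radius. Since $\osc v\le1$, this extends to all $r\le1/2$.

Put $\xi(X)=\xi(\bar X)+K_1s^\alpha\xi'$. This vector solves \eqref{system} at $X$, and scaling back gives \eqref{expansion} for $r\le s/2$. For $s/2\le r\le1/4$ we have $Q_r(X)\subset Q_{2r}(\bar X)$ and $|\xi(X)-\xi(\bar X)|\le Cr^\alpha$. So \eqref{expansion} follows from Lemma \ref{edge} in this range. The induction is complete. \qed

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofthm}

A solution of \eqref{ell} is a stationary solution of \eqref{par}, so it suffices to prove Theorem \ref{thm2}. From now on, $G$ is a general convex polyhedron and the $d_i$ are variable.

Let $X_*=(x_*,t_*)\in\overline{\Omega_{1/2}}\times[-1/4,0]$. By (B1), the constant directions $d_i(X_*)$ are admissible for each of the finitely many cones $G_x$ with $I(x)\subset I(x_*)$. Choose $\alpha_*\le\beta$ and $\epsilon_*$ for which Proposition \ref{main} holds on all these cones. Let $U_*$ be a relatively open neighborhood of $X_*$ in which $I(x)\subset I(x_*)$ and $|d_i-d_i(X_*)|\le\epsilon_*/2$ for $i\in I(x_*)$. Finitely many $U_*$ cover $\overline{\Omega_{1/2}}\times[-1/4,0]$. Let $\alpha$ be the least of the corresponding $\alpha_*$. It depends only on the quantities stated in the theorem.

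Let $X_0=(x_0,t_0)$ be a point of this compact set lying in $U_*$. For small $r>0$ and a constant $a>0$, consider
$$v(x,t)=a^{-1}u(x_0+rx,t_0+r^2t)$$
on the unit cylinder of the cone $G_{x_0}$. By \eqref{struct}, there is $F\in\cE$ such that
$$|v_t-F(D^2v)|\le\omega(Cr)|D^2v|+br|Dv|+\mu a|Dv|^2+\frac{r^2K_0}a .$$
The boundary data of $v$ have $C^{\alpha_*}$ norms at most $Cra^{-1}\max_i\|g_i\|_{C^\beta}$. Its directions are within $\epsilon_*/2+Cr^\beta$ of $d_i(X_*)$ in $C^{\alpha_*}$. They satisfy the rank condition by (B2), because $x_*$ lies on every face that meets $U_*$. The system \eqref{system} is solvable by (B3).

If $\mu=0$, we take $a=2\|u\|_{L^\infty}+K_0+\max_i\|g_i\|_{C^\beta}$, which we may assume is positive. Then $\osc v\le1$, and $v\in\cB(\epsilon_*,\alpha_*)$ for a radius $r$ independent of $u$, $K_0$ and the $g_i$. If $\mu>0$, we take $a=r^{1/2}+\osc_{Q_r(X_0)}u$. Both $a$ and $r/a$ tend to $0$ with $r$, uniformly in $X_0$. So the same conclusion holds with $r$ depending also on $\mu$, $K_0$, the $g_i$ and the modulus of continuity of $u$.

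In both cases one radius works for all centers $(x_0,t)$ with $t\le0$ close to $t_0$. Proposition \ref{main} therefore gives the $C^{1,\alpha}$ estimate and the pointwise boundary conditions in a neighborhood of $X_0$. A finite covering completes the proof. \qed

\subsection{The cases of normal reflection and of the orthant}\label{orthant}

The condition of Dupuis and Ishii \cite{DI1} asks for a convex body $B$, which may be taken symmetric about $0$, and a number $\delta_0>0$ with the following property. If $z\in\partial B$ and $|n_i\cdot z|<\delta_0$, then every normal to $B$ at $z$ is orthogonal to $d_i$.

Under this condition, the gauge of $B$ is locally constant in the direction $d_i$ near each nonzero point of $\{n_i\cdot z=0\}$. Let $h$ be the convolution of the gauge with an even mollifier of small support. Then $\{h\le1\}$ is a smooth symmetric convex body, and $d_i\cdot Dh=0$ on $\{h=1\}\cap\{n_i\cdot z=0\}$. The gauge of this body satisfies condition (2) of Definition \ref{adm}.

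\begin{proof}[Proof of Corollary \ref{cor1}]
If $d_i=n_i$, take $N$ to be the Euclidean norm, and let $\zeta$ point from $x$ to an interior point of $G$. This gives (B1), and (B2) is void.

In the orthant, the spectral condition gives numbers $w_i>0$ with $\sum_j|p_{ij}|w_j<w_i$. It also shows that $R$ is invertible. This implies (B2), (B3) and condition (1) of Definition \ref{adm}. Write $z=Ry$, and consider the norm $\|z\|=\max_j|y_j|/w_j$. If $z\ne0$ and $z_i=0$, then
$$|y_i|=\Big|\sum_jp_{ij}y_j\Big|<w_i\|z\| .$$
So near $z$ the norm does not depend on $y_i$, that is, it is constant in the direction $Re_i$. The smoothing above gives condition (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Corollary \ref{cor1}, applied after a dilation, $u$ is $C^{1,\alpha}$ on bounded subsets of the closed orthant. Let $\mathcal L=\frac12\tr(\sigma\sigma^TD^2)$ and
$$f=u-\min_{a\in A}\big(a\cdot Du+c(\cdot,a)\big).$$
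Then $f$ is locally H\"older continuous on the closed orthant, and $\mathcal Lu=f$ in the interior. So $u$ is $C^2$ in the interior, by the Schauder estimate.

Let $Z$ solve \eqref{sde}, and let $\tau$ be a bounded stopping time up to which $Z$ is bounded. We apply It\^o's formula to $e^{-t}u(Z_t+\eta(1,\dots,1))$ and let $\eta\downarrow0$. Each term converges, because $u$, $Du$ and $f$ are continuous on the closed orthant. The reflection terms vanish in the limit, because $Re_i\cdot Du=0$ on the whole closed face $\{x_i=0\}$. Taking expectations,
$$u(x)=\mathbb E\,e^{-\tau}u(Z_\tau)+\mathbb E\int_0^\tau e^{-t}\Big(\min_{a\in A}\big(a\cdot Du(Z_t)+c(Z_t,a)\big)-a_t\cdot Du(Z_t)\Big)dt .$$
The expression in large parentheses is at most $c(Z_t,a_t)$, with equality if $a_t=a^*(Z_t)$. Letting $\tau\to\infty$, we see that $u(x)$ is a lower bound for the cost, and that it equals the cost of the feedback $a^*$. A weak solution with this feedback is obtained by Girsanov's theorem from the reflected Brownian motion without drift, which exists by \cite{HR,DI1}.
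\end{proof}

\subsection{The case of the quadrant}\label{quadrant}

Let $G=[0,\infty)^2$, with $d_1=(1,r)$ on $\{x_1=0\}$ and $d_2=(r,1)$ on $\{x_2=0\}$. Condition (1) of Definition \ref{adm} holds exactly when $r>-1$. Condition (2) holds for $|r|<1$ by section \ref{orthant}. For $r=1$ it follows by smoothing the norm $\max\{|z_1-z_2|,\frac12|z_1+z_2|\}$.

For $r>0$, let $\nu\in(0,2)$ be defined by $\cot(\nu\pi/4)=r$. In polar coordinates $(\varrho,\vartheta)$, consider the harmonic function
$$u=\varrho^\nu\sin\big(\nu(\vartheta-\pi/4)\big).$$
On $\{\vartheta=0\}$ we have
$$d_2\cdot Du=\nu\varrho^{\nu-1}\big(\cos(\nu\pi/4)-r\sin(\nu\pi/4)\big)=0,$$
and the condition on the other face follows by symmetry.

If $r>1$, then $\nu<1$. Since $u$ takes both signs, no $C^2$ function touches it at the origin from either side. So $u$ is a viscosity solution which is not Lipschitz. Thus, for $r>-1$, the conclusion of Theorem \ref{thm1} holds in this family if and only if the directions are admissible.

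If $0<r<1$, then $1<\nu<2$ and $Du(0)=0$. A function $\varphi$ touching $u$ from above at the origin has nonnegative partial derivatives there, so $d_i\cdot D\varphi(0)\ge0$. The same argument applies from below. So $u$ is a viscosity solution whose gradient has H\"older exponent exactly $\nu-1$. This exponent tends to $0$ as $r\uparrow1$.

\begin{thebibliography}{APPP}

\bibitem[APPP]{APPP} C. A. Antonini, F. Pacella, C. C. Polvara and L. Provenzano, {\em Regularity results for elliptic equations on cones}, arXiv:2608.00199.

\bibitem[AHS]{AHS} B. Ata, J. M. Harrison and N. Si, {\em Drift control of high-dimensional reflected Brownian motion: a computational method based on neural networks}, Stoch. Syst. 15 (2025).

\bibitem[BB]{BB} V. Borkar and A. Budhiraja, {\em Ergodic control for constrained diffusions: characterization using HJB equations}, SIAM J. Control Optim. 43 (2004/05), 1467--1492.

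\bibitem[Ca]{Ca} L. Caffarelli, {\em Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, {\em Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem[CM]{CM} G. Chatzigeorgiou and E. Milakis, {\em Regularity for fully nonlinear parabolic equations with oblique boundary data}, Rev. Mat. Iberoam. 37 (2021), 775--820.

\bibitem[CCM]{CCM} J. Cheeger, T. Colding and W. Minicozzi, {\em Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. 5 (1995), 948--954.

\bibitem[CIL]{CIL} M. Crandall, H. Ishii and P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[DI1]{DI1} P. Dupuis and H. Ishii, {\em On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications}, Stochastics Stochastics Rep. 35 (1991), 31--62.

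\bibitem[DI2]{DI2} P. Dupuis and H. Ishii, {\em On oblique derivative problems for fully nonlinear second-order elliptic PDE's on domains with corners}, Hokkaido Math. J. 20 (1991), 135--164.

\bibitem[EL1]{EL1} N. Edelen and C. Li, {\em Regularity of free boundary minimal surfaces in locally polyhedral domains}, Comm. Pure Appl. Math. 75 (2022), 970--1031.

\bibitem[EL2]{EL2} N. Edelen and C. Li, {\em Sharp Neumann eigenvalue estimates and $C^2$ elliptic regularity in non-obtuse polyhedral domains}, arXiv:2608.17194.

\bibitem[GS]{GS} B. Guo and J. Song, {\em Schauder estimates for equations with cone metrics, I}, arXiv:1612.00075.

\bibitem[HR]{HR} J. M. Harrison and M. Reiman, {\em Reflected Brownian motion on an orthant}, Ann. Probab. 9 (1981), 302--308.

\bibitem[IS]{IS} C. Imbert and L. Silvestre, {\em An introduction to fully nonlinear parabolic equations}, in: An introduction to the K\"ahler--Ricci flow, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

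\bibitem[IL]{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[LZ]{LZ} D. Li and K. Zhang, {\em Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018), 923--967.

\bibitem[L1]{L1} G. Lieberman, {\em Oblique derivative problems in Lipschitz domains. II. Discontinuous boundary data}, J. Reine Angew. Math. 389 (1988), 1--21.

\bibitem[L2]{L2} G. Lieberman, {\em Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem[LT]{LT} G. Lieberman and N. Trudinger, {\em Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem[LR]{LR} D. Lipshutz and K. Ramanan, {\em Pathwise differentiability of reflected diffusions in convex polyhedral domains}, Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019), 1439--1476.

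\bibitem[MR]{MR} V. Maz'ya and J. Rossmann, {\em Elliptic equations in polyhedral domains}, Math. Surveys Monogr. 162, AMS, 2010.

\bibitem[MS]{MS} E. Milakis and L. Silvestre, {\em Regularity for fully nonlinear elliptic equations with Neumann boundary data}, Comm. Partial Differential Equations 31 (2006), 1227--1252.

\bibitem[W]{W} L. Wang, {\em On the regularity theory of fully nonlinear parabolic equations. I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

\end{thebibliography}

\end{document}
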